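\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Op}{O_\mathbb{P}}
\newcommand{\Tp}{\Theta_\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Exp}{\mathrm{Exp}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\aut}{aut}

\title{Fluctuations and limits of minimal $H$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of $K_n$ independent $U(0,1)$ or $\Exp(1)$ weights, and let
$F_H$ be the least total weight of an $H$-factor. Federico and Larsson
Danielsson proved that if $H$ has a cycle, then $F_H$ lies within
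$\Op(M^{3/4})$ of its median $M=\Theta(n^{1-1/d^*})$. They conjectured that
$F_H/n^{1-1/d^*}$ converges.

We show that for every $H$ with an edge, $F_H$ has a log-concave distribution
and fluctuations of order exactly $M/\sqrt n$. We prove the conjecture
whenever $H$ has a cycle and its densest subgraphs are vertex-disjoint. This
covers all strictly balanced graphs with a cycle, and for these the limit is
strictly larger than the first moment bound. The results also hold for
partial factors.
\end{abstract}

\section{Introduction}

\subsection{Minimum weight problems}
Suppose that the edges of $K_n$ carry independent random weights, and that we
look for the lightest member of some family of spanning subgraphs. Two
questions arise.
\begin{description}
\item[Limit:] Does the minimum weight converge after rescaling?
\item[Fluctuations:] How far from its median does it typically lie?
\end{description}
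Both are well understood in the classical cases. The minimum spanning tree
has weight tending to $\zeta(3)$~\cite{Frieze}, with Gaussian fluctuations of
order $n^{-1/2}$~\cite{Janson}. For the assignment problem the limit is
$\zeta(2)$~\cite{Aldous}, and Mordant~\cite{Mordant} recently proved a central
limit theorem.

This paper concerns $H$-factors, that is, families of vertex-disjoint copies
of a fixed graph $H$ covering all $n$ vertices. Let $F_H$ be the minimum
weight of one, $M$ its median, and $d^*$ the maximum $1$-density of a subgraph
of $H$. Federico and Larsson Danielsson~\cite{FLD} showed that if $H$ has a
cycle, then $M=\Theta(n^{1-1/d^*})$ and $|F_H-M|=\Op(M^{3/4})$. The later and
more general inequality of Larsson Danielsson~\cite{LD} gives the same
exponent $3/4$. The existence of a limit is Conjecture~3.2 of~\cite{FLD}. As
far as we know it has remained open for every connected $H$ with a cycle,
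including the triangle.

We determine the order of the fluctuations for all $H$, and prove that the
limit exists for a large class of $H$. The full statements are in
Section~\ref{s:results}.

\begin{theorem}\label{t:intro}
Let $H$ be a fixed graph with at least one edge, and let the weights be
$U(0,1)$ or $\Exp(1)$. Then
\[
\Var F_H=\Theta(n^{1-2/d^*})\qquad\text{and}\qquad |F_H-M|=\Tp(M/\sqrt n).
\]
If $H$ has a cycle and its densest subgraphs are pairwise vertex-disjoint,
then $F_H/n^{1-1/d^*}$ converges in $L^2$ to a positive constant.
\end{theorem}

For triangle factors, for example, the error term $n^{1/4}$ of
\cite{FLD,LD} is replaced by the true order $n^{-1/6}$, and $F_H/n^{1/3}$
converges.

\subsection{Proof strategy}
The variance is at most the expected sum of the squared weights in the optimal
factor, so we must show that this factor rarely uses heavy edges. We do not
try to repair it locally. Instead we condition on which factor is optimal.
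This confines the weight vector to a convex cone, so its conditional law is
log-concave, and second moments are controlled by first moments. The first
moments are known by symmetry. A matching lower bound on the variance comes
from the covariance of $F_H$ with a subgraph count.

For the limit, we replace the cheap copies of the densest subgraphs of $H$ by
a Poisson hypergraph, and show that the cost of packing this hypergraph is
nearly subadditive in $n$. We use the interpolation method of Guerra and
Toninelli~\cite{GT}, in the combinatorial form due to Bayati, Gamarnik and
Tetali~\cite{BGT} and Salez~\cite{Salez}. That method usually moves edges one
at a time, and it needs a convexity property which is not available for
hyperedges in a packing problem. Our new step is to cut \emph{vertices} into
halves and glue the halves together in a different way. The cost of gluing is
a positive semidefinite kernel, so Salez's argument applies to it. Repeating
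the operation mixes two separate systems into one.

To return to $H$-factors we combine the theorem of Frankston, Kahn, Narayanan
and Park~\cite{FKNP} on spread families with Walkup's edge
splitting~\cite{Walkup}, which we use in the same way as~\cite{FLD}.

\subsection{Structure of the paper}
Section~\ref{s:defs} fixes notation and Section~\ref{s:results} states the
results. Sections~\ref{s:edge}--\ref{s:var} determine the fluctuations,
Section~\ref{s:first} improves on the first moment bound, and
Sections~\ref{s:poisson}--\ref{s:limit} construct the limit for exponential
weights. Section~\ref{s:other} transfers the limit to other weights, and
Section~\ref{s:examples} describes the graphs for which it remains open.

\section{Definitions and notation}\label{s:defs}

\subsection{Notation}
A graph $G$ has $v_G$ vertices, $e_G$ edges and $\aut(G)$ automorphisms.
Euler's number is $\e$, and $x_+=\max(x,0)$. We write $X_n=\Op(y_n)$ if
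$X_n/y_n$ is tight, and $X_n=\Tp(y_n)$ if $y_n/X_n$ is tight as well. The
letters $c,C$ denote positive constants which may change from line to line
and never depend on $n$.

\subsection{Density and separated graphs}
The \emph{density} of a graph $G$ with $v_G\ge2$ is $d_G=e_G/(v_G-1)$. We
always assume that $H$ has an edge, and put
\[
d^*=\max_{G\subseteq H}d_G\ge1,\qquad p=n^{-1/d^*}.
\]
Thus $np=n^{1-1/d^*}$, and $d^*>1$ exactly when $H$ has a cycle. A subgraph
$J\subseteq H$ is \emph{densest} if $d_J=d^*$. Such a subgraph is induced and
connected, and satisfies $n^{v_J}p^{e_J}=n$. The graph $H$ is \emph{balanced}
if it is a densest subgraph of itself, and \emph{strictly balanced} if it is
the only one.

We call $H$ \emph{separated} if it has a cycle and its densest subgraphs are
pairwise vertex-disjoint. Each of them is then strictly balanced. Every graph
with a cycle and a unique densest subgraph is separated. Examples are cycles,
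cliques $K_r$ with $r\ge3$, and the unbalanced graphs $K_4+K_2$ and the
lollipop from \cite[Section~6]{FLD}.

\subsection{Minimum weight factors}
The edge weights $X_e$ are independent, and either all $U(0,1)$ or all
$\Exp(1)$. The weight of a subgraph or edge set $Q$ is
$W_Q=\sum_{e\in Q}X_e$. For an integer $0\le t\le n/v_H$, let $F_t$ be the
minimum weight of $t$ vertex-disjoint copies of $H$ in $K_n$.

In asymptotic statements about factors, $n$ runs through the multiples of
$v_H$. For $\alpha\in[0,1]$ we follow~\cite{FLD} and write $F_H(\alpha n,n)$
for the minimum weight of a partial factor missing at most $\alpha n$
vertices. Thus
\[
F_H(\alpha n,n)=F_t\quad\text{with}\quad t=\lceil(1-\alpha)n/v_H\rceil ,
\]
and $F_H=F_H(0,n)$.

\subsection{Log-concave distributions}
A random vector is \emph{log-concave} if it has a density whose logarithm is
concave (the value $-\infty$ is allowed). We use three standard facts.
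\begin{itemize}
\item[(L1)] A non-zero linear functional of a log-concave vector is
log-concave. This is a consequence of Pr\'ekopa's theorem;
see~\cite[Section~5]{LV}.
\item[(L2)] A real log-concave $Z$ with standard deviation $\sigma$ has
density at most $1/\sigma$, and $\Pr(|Z-\E Z|>x\sigma)\le\e^{1-x}$ for all
$x>0$ \cite[Section~5]{LV}.
\item[(L3)] If $Z\ge0$ is log-concave, then $\E Z^2\le2(\E Z)^2$.
\end{itemize}
For (L3), note that $S(x)=\Pr(Z>x)$ is log-concave with $S(0)=1$. Hence
$S(x+y)\le S(x)S(y)$, and we integrate over $x,y\ge0$.

\section{Results and conjectures}\label{s:results}
Our first theorem sharpens the concentration in \cite[Theorem~3.1]{FLD} to the
correct order. It also removes the assumption that $H$ has a cycle.

\begin{theorem}\label{t:fluct}
Let $H$ be any graph with an edge.
\begin{enumerate}
\item[(i)] For all $1\le t\le n/v_H$, the variable $F_t$ is log-concave and
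\[
\Var F_t\le 2(\E F_t)^2/t .
\]
\item[(ii)] Fix $\alpha\in[0,1)$, and let $F=F_H(\alpha n,n)$ have median $M$
and standard deviation $\sigma$. Then $\E F$ and $M$ are
$\Theta(n^{1-1/d^*})$, and $\sigma=\Theta(n^{1/2-1/d^*})$. For all $x>0$ and
all real $y$,
\[
\Pr(|F-\E F|>x\sigma)\le\e^{1-x},\qquad \Pr(|F-y|\le x\sigma)\le2x .
\]
In particular $|F-M|=\Tp(M/\sqrt n)$.
\end{enumerate}
\end{theorem}

The second theorem proves \cite[Conjecture~3.2]{FLD} for separated graphs.

\begin{theorem}\label{t:limit}
If $H$ is separated, there is a continuous, convex, strictly decreasing
function $f_H:[0,1]\to[0,\infty)$ with $f_H(1)=0$ such that, for every
$\alpha\in[0,1]$,
\[
F_H(\alpha n,n)/n^{1-1/d^*}\longrightarrow f_H(\alpha)\quad\text{in }L^2 .
\]
The function is the same for uniform and exponential weights.
\end{theorem}

Remark~4.3 of~\cite{FLD} suggests that for strictly balanced $H$ the limit is
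given by the first moment method. This turns out to be false. Let $H$ be
balanced, and put
\[
\ell=e_Ht,\qquad N=\frac{n!}{(n-v_Ht)!\,t!\,\aut(H)^t},\qquad
\Lambda=(\ell!/N)^{1/\ell}.
\]
There are $N$ partial factors with $t$ copies, and each has weight at most $x$
with probability at most $x^\ell/\ell!$. So $\Lambda$ is the first moment
bound on $F_t$.

\begin{theorem}\label{t:first}
If $H$ is balanced and $\alpha\in[0,1)$, there is a $\delta>0$ such that
$F_H(\alpha n,n)\ge(1+\delta)\Lambda$ with probability tending to $1$.
\end{theorem}

By Stirling's formula, every strictly balanced $H$ with a cycle therefore
satisfies\footnote{The closed form printed in \cite[Remark~4.3]{FLD} has
$v_H\aut(H)$ in place of $\aut(H)/v_H$, which appears to be a slip.
Theorem~\ref{t:first} refers to the first moment bound itself.}
\[
f_H(0)>\frac{e_H}{v_H}\,\e^{1/d^*-1}\Big(\frac{\aut(H)}{v_H}\Big)^{1/e_H}.
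\]
We do not determine the value of $f_H$. Nor do we identify the law of the
fluctuations, for which we expect the following.

\begin{conj}
If $H$ is strictly balanced, then $(F_H-\E F_H)/\sqrt{\Var F_H}$ converges in
distribution to a standard normal variable.
\end{conj}

\section{Proofs}

\subsection{The effect of one edge}\label{s:edge}
Let $\F$ be a non-empty family of edge sets, let $W^*=\min_{Q\in\F}W_Q$, and
let $Q^*$ be the minimiser, which is almost surely unique. Fix an edge $e$,
and minimise separately over the sets that contain $e$ and those that do not.
This gives $b_e\ge0$ and $\tau_e\in[0,\infty]$, depending only on the other
weights, such that almost surely
\begin{equation}\label{e:tau}
W^*=b_e+\min(X_e,\tau_e),\qquad e\in Q^*\iff X_e<\tau_e .
\end{equation}

\begin{lemma}\label{l:edge}
\begin{enumerate}
\item[(i)] $\Var W^*\le\E\sum_{e\in Q^*}X_e^2$.
\item[(ii)] Let the $X_e$ be uniform, and let $\widetilde W^*$ be the minimum
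for exponential weights. Then
\[
0\le\E\widetilde W^*-\E W^*\le\tfrac32\,\E\sum_{e\in Q^*}X_e^2
\le\tfrac32\,\E W^* .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Efron--Stein inequality bounds $\Var W^*$ by the sum over $e$ of the
expected conditional variances given all weights but $X_e$. By \eqref{e:tau}
it therefore suffices to show that $\Var\min(X,\tau)\le\E[X^2;X<\tau]$ for
each fixed $\tau$.

For uniform $X$ we may assume $\tau\le1$. The variance is then at most
$\E(\tau-X)_+^2=\tau^3/3=\E[X^2;X<\tau]$. For exponential $X$ the variance is
$1-2\tau\e^{-\tau}-\e^{-2\tau}$. This vanishes at $\tau=0$, and its derivative
is $2\e^{-\tau}(\tau-1+\e^{-\tau})\le\tau^2\e^{-\tau}$. The last expression is
the derivative of $\E[X^2;X<\tau]$.

(ii) The weights $\widetilde X_e=-\log(1-X_e)\ge X_e$ are exponential, and
$0\le\widetilde W^*-W^*\le\sum_{e\in Q^*}(\widetilde X_e-X_e)$. For
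$\tau\le1$,
\[
\int_0^\tau(-\log(1-x)-x)\,dx=\sum_{k\ge2}\frac{\tau^{k+1}}{k(k+1)}
\le\frac{\tau^3}2=\frac32\int_0^\tau x^2\,dx .
\]
Apply this with $\tau=\min(\tau_e,1)$ and sum over $e$.
\end{proof}

\subsection{Upper bound: expected weight}
A random edge set $R$ is \emph{$\kappa$-spread} if
$\Pr(S\subseteq R)\le\kappa^{-|S|}$ for every edge set $S$.

\begin{theorem}[Frankston, Kahn, Narayanan and Park \cite{FKNP}]\label{t:fknp}
There is an absolute constant $C$ with the following property. Suppose that a
uniformly random member of a finite family $\F$ (repeats allowed) is
$\kappa$-spread, and that all members have at most $\ell$ elements. Then
$\E W^*\le C\ell/\kappa$ for $U(0,1)$ weights.
\end{theorem}

By Lemma~\ref{l:edge}(ii) this also holds for exponential weights. We use it
to assemble copies of $H$ from parts that have already been placed.

Let $P_1,\dots,P_k$ partition the vertices of $H$, and call an edge of $H$ a
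\emph{link} if it joins different parts. For $I\subseteq[k]$, let $e(I)$ be
the number of links with both ends in $\bigcup_{i\in I}P_i$. Suppose that for
each $i$ we are given $t$ injections $P_i\to[n]$, called the \emph{slots} of
class $i$, and that all $kt$ slots have disjoint images. An \emph{assembly}
numbers the slots of each class bijectively by $1,\dots,t$. The slots with a
given number then define a copy of $H$.

\begin{lemma}\label{l:link}
Let $\gamma\ge1$ satisfy $e(I)\le\gamma(|I|-1)$ for all non-empty $I$. Then
the minimum over all assemblies of the total weight of the links has
expectation at most $Ct^{1-1/\gamma}$, where $C$ depends only on $H$.
\end{lemma}

\begin{proof}
Let $R$ be the set of links of a uniformly random assembly, so that
$|R|\le e_Ht$. Fix $S$ with $\Pr(S\subseteq R)>0$, and view $S$ as a
multigraph on the slots that it meets. Suppose it has $j$ components and $s$
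vertices, of which $s_i$ are in class $i$. Then $s\le2|S|$.

Each component lies within one copy of $H$ in some assembly. It therefore has
at most one slot from each class, and the hypothesis gives
$|S|\le\gamma(s-j)$. If $S\subseteq R$, then all slots in a component receive
the same number. Since $t!/(t-s_i)!\ge(t/\e)^{s_i}$,
\[
\Pr(S\subseteq R)\le t^j\prod_i\frac{(t-s_i)!}{t!}\le\e^st^{j-s}
\le(\e^2t^{-1/\gamma})^{|S|}.
\]
Now apply Theorem~\ref{t:fknp} with $\kappa=t^{1/\gamma}/\e^2$.
\end{proof}

Taking singleton parts and $\gamma=d^*$ recovers the upper bound
of~\cite{FLD} in expectation:
\begin{equation}\label{e:mean}
\E F_t\le Ct^{1-1/d^*}\le Cnp\qquad(1\le t\le n/v_H).
\end{equation}

\subsection{Concentration}
From now on, $\F$ is the family of edge sets formed by $t$ vertex-disjoint
copies of $H$, so that $W^*=F_t$. Theorem~\ref{t:fluct}(i) follows from
Lemma~\ref{l:edge}(i) and the next proposition.

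\begin{proposition}\label{p:conc}
For $1\le t\le n/v_H$, the variable $F_t$ is log-concave, and
\[
\E\sum_{e\in Q^*}X_e^2\le2(\E F_t)^2/t .
\]
\end{proposition}

\begin{proof}
Permutations of $[n]$ act transitively on $\F$, and they preserve both the law
of the weights and the value of $F_t$. Hence $Q^*$ is uniform on $\F$ and
independent of $F_t$.

Fix $Q\in\F$, formed by copies $H_1,\dots,H_t$, and condition on $Q^*=Q$. Up
to a null set, this event is
\[
\{W_Q\le W_{Q'}\text{ for all }Q'\in\F\},
\]
which is an intersection of half-spaces. The weight vector has a log-concave
density, and restricting it to a convex set keeps it log-concave. By (L1), the
variables $W_Q$ and $W_{H_1},\dots,W_{H_t}$ are each log-concave under the
conditioning. The conditional law of $W_Q$ is the law of $F_t$, which proves
the first claim.

Any two of the $H_i$ are exchanged by a permutation of $[n]$ that preserves
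$Q$. So each $W_{H_i}$ has conditional mean $\E F_t/t$. By (L3),
\[
\E\Big[\sum_{e\in Q}X_e^2\Bigm|Q^*=Q\Big]
\le\sum_{i=1}^t\E[W_{H_i}^2\mid Q^*=Q]\le2t\,(\E F_t/t)^2 .\qedhere
\]
\end{proof}

\subsection{Lower bound: variance}\label{s:var}
Fix $\alpha<1$, so that $t=\Theta(n)$, and fix a densest subgraph $J$ of $H$.
For a constant $A>0$, call a copy $K$ of $J$ in $K_n$ \emph{$A$-light} if all
its edges weigh at most $Ap$. Let $I_K$ be the indicator of this event, and
let $Y_A=\sum_KI_K$. Write $K\sim K'$ if $K$ and $K'$ share an edge, allowing
$K=K'$. Then
\begin{equation}\label{e:count}
\E Y_A\le A^{e_J}n,\qquad
\Var Y_A\le\sum_{K\sim K'}\E I_KI_{K'}=O(n).
\end{equation}
Indeed, the pairs with $v'$ common vertices and $e'\ge1$ common edges
contribute
\[
O(n^{2v_J-v'}p^{2e_J-e'})=O(n^{2-v'+e'/d^*}),
\]
and $e'\le d^*(v'-1)$.

\begin{proposition}\label{p:var}
For all large $n$, $\Var F_t\ge cnp^2$.
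\end{proposition}

\begin{proof}
Put $q=Ap$ and $\pi=\Pr(X_e\le q)$, so that $\pi\le1/2$ for large $n$. Fix $K$
and an edge $e$ of $K$. Write $I_K=I'I_e$, where $I_e=\mathbf1(X_e\le q)$ and
$I'$ is the corresponding indicator for the other edges of $K$. As functions
of the weights, $F_t$ is increasing and $I'$ is decreasing. Harris' inequality
thus gives $\E F_t\,\E I'\ge\E[F_tI']$, and so
\[
-\Cov(F_t,I_K)\ge\E[I'F_t(\pi-I_e)].
\]

Condition on all weights except $X_e$, and let $\rho=\min(q,\tau_e)$. Since
$\pi-I_e$ has mean zero, \eqref{e:tau} shows that the conditional mean of
$F_t(\pi-I_e)$ is
\[
\E\big[(\min(X_e,\tau_e)-\rho)(\pi-I_e)\big]
\ge(1-\pi)\,\E(\rho-X_e)_+\ge\tfrac12\,\E[X_e;X_e<\rho].
\]
The first inequality drops the non-negative contribution of $X_e>q$. The
second uses that $X_e$ has a non-increasing density. Almost surely,
$X_e<\rho$ holds if and only if $e\in Q^*$ and $I_e=1$. Hence
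$-\Cov(F_t,I_K)\ge\frac12\E[X_eI_K;e\in Q^*]$. Averaging over the edges $e$ of
$K$ and summing over $K$, we get
\[
-\Cov(F_t,Y_A)\ge\frac1{2e_J}\,\E\sum_{K\subseteq Q^*}W_KI_K .
\]

The set $Q^*$ contains $t$ vertex-disjoint copies of $J$. At most $F_t/(Ap)$
of them fail to be $A$-light, and at most $Y_\delta$ are $\delta$-light. Each
of the others contributes at least $\delta p$ to the last sum. By
\eqref{e:mean} and \eqref{e:count}, its expectation is therefore at least
\[
\delta p\,(t-Cn/A-\delta^{e_J}n)\ge\delta pt/2,
\]
provided that $A$ is large and $\delta$ is small. Finally, by Cauchy--Schwarz
and \eqref{e:count},
\[
\Var F_t\ge\Cov(F_t,Y_A)^2/\Var Y_A\ge cnp^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fluct}(ii)]
Part (i), Proposition~\ref{p:var} and \eqref{e:mean} give
\[
cnp^2\le\sigma^2\le2(\E F)^2/t\le Cnp^2 .
\]
So $\sigma=\Theta(\sqrt n\,p)$ and $\E F=\Theta(np)$. A median always satisfies
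$|M-\E F|\le\sigma$. The two probability bounds follow from (L2).
\end{proof}

\subsection{Lower bound: beyond the first moment}\label{s:first}

\begin{proof}[Proof of Theorem~\ref{t:first}]
Since $H$ is balanced, we may take $J=H$ in \eqref{e:count}. Choose $A$ so
that $2\E F_t/(Ap)\le t/2$ for all large $n$, and let $\lambda=\E Y_A$. For
$Q\in\F$, let $Y^Q$ count the $A$-light copies of $H$ that share no edge with
$Q$.

With probability tending to $1$ we have $F_t\le2\E F_t$, by
Theorem~\ref{t:fluct}, and $Y_A\le\lambda+t/4$, by \eqref{e:count}. The first
bound makes at least $t/2$ of the copies in $Q^*$ $A$-light. Together with the
second, it gives $Y^{Q^*}\le\lambda-t/4$.

Now fix $Q$. A proportion $O(1/n)$ of the copies of $H$ share an edge with
$Q$, so $\E Y^Q=\lambda-O(1)$. Janson's inequality \cite[Theorem~2.14]{JLR}
states that $\Pr(Y^Q\le\E Y^Q-x)\le\exp(-x^2/2\overline\Delta)$ for $x\ge0$,
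where $\overline\Delta$ is the sum of $\E I_KI_{K'}$ over the pairs $K\sim K'$
of copies counted. By \eqref{e:count}, it follows that
$\Pr(Y^Q\le\lambda-t/4)\le\e^{-cn}$. As $Y^Q$ is independent of $W_Q$, a union
bound over $Q$ yields
\[
\Pr\big(F_t\le(1+\delta)\Lambda\big)
\le o(1)+N\,\frac{((1+\delta)\Lambda)^\ell}{\ell!}\,\e^{-cn}
=o(1)+(1+\delta)^\ell\e^{-cn}.
\]
This tends to $0$ when $\delta$ is small.
\end{proof}

\subsection{A Poisson packing problem}\label{s:poisson}
For the rest of Section~4, $H$ is separated and the weights are exponential.
Let $J$ range over the isomorphism types of the densest subgraphs of $H$, and
let $r_J$ be the number of densest subgraphs of type $J$. Fix $L\ge1$. In this
subsection and the next, constants may depend on $L$.

A \emph{piece} has a type $J$, a price $w\in[0,L]$, and $v_J$ \emph{ports},
each placed at a vertex. A \emph{packing} is a set of pieces in which every
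vertex holds at most one port. For a finite collection $\omega$ of pieces and
a real $t\ge0$, define
\[
\Phi_t(\omega)=\min_{\mathcal M}\Big\{\sum_{z\in\mathcal M}w_z
+L\sum_J(r_Jt-|\mathcal M_J|)_+\Big\}.
\]
Here $\mathcal M$ ranges over the packings in $\omega$, and $\mathcal M_J$ is
the set of its pieces of type $J$. Removing a piece from $\mathcal M$ raises
the expression in braces by at most $L$. Hence adding a piece to $\omega$
changes $\Phi_t$ by an amount in $[-L,0]$, and moving a port changes it by at
most $L$. Also $|\Phi_t-\Phi_{t'}|\le C|t-t'|$.

We compare two random collections on the vertex set $[n]$.
\begin{itemize}
\item In $\xi_n$, every copy $K\subseteq K_n$ of a type $J$ with $W_K\le Lp$
gives a piece $z_K$. Its price is $W_K/p$, and its ports are at the vertices
of $K$.
\item In $\eta_n$, the prices of the pieces of each type $J$ form an
independent Poisson process on $[0,L]$ with intensity
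\[
\frac{n\,w^{e_J-1}}{(e_J-1)!\,\aut(J)}\,dw .
\]
All ports are placed independently and uniformly in $[n]$.
\end{itemize}
Put $\Psi(n,t)=\E\Phi_t(\eta_n)$. In the threshold problem, copies of a graph
were compared with a random hypergraph by Riordan~\cite{Riordan}. We only need
to compare expectations, and a Chen--Stein type argument (cf.~\cite{AGG})
suffices.

\begin{lemma}\label{l:poisson}
Uniformly in $t$, $\E\Phi_t(\xi_n)=\Psi(n,t)+o(n)$.
\end{lemma}

\begin{proof}
We may forget the order of the ports, and discard pieces with two ports at the
same vertex. A set of $v_J$ vertices carries $v_J!/\aut(J)$ copies of $J$. For
each of them $W_K/p$ has density
$p^{e_J}w^{e_J-1}\e^{-pw}/(e_J-1)!$, and $p^{e_J}=n^{1-v_J}$. So the mean
measure of $\xi_n$ is that of $\eta_n$ multiplied by $\e^{-pw}$. A Poisson
process $\zeta$ with the same mean measure as $\xi_n$ can thus be obtained from
$\eta_n$ by deleting $O(np)=o(n)$ pieces on average. It remains to compare
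$\xi_n$ with $\zeta$, which we take to be independent.

For $s\in[0,1]$, form $\omega_s$ by independently keeping each piece of
$\xi_n$ with probability $s$ and each piece of $\zeta$ with probability $1-s$.
Let $B_K=\mathbf1(W_K\le Lp)$, and let $(z_K',B_K')$ be a copy of $(z_K,B_K)$
independent of everything else. Write
$D_z(\omega)=\Phi_t(\omega+z)-\Phi_t(\omega)\in[-L,0]$. Differentiating in the
retention probabilities, and using the Mecke formula for $\zeta$, we obtain
\[
\frac{d}{ds}\E\Phi_t(\omega_s)=\sum_K\Big(
\E\big[B_KD_{z_K}(\omega_s\setminus z_K)\big]
-\E\big[B'_KD_{z'_K}(\omega_s)\big]\Big).
\]
Let $\omega_s^K$ be $\omega_s$ without the pieces $z_{K'}$ of $\xi_n$ with
$K'\sim K$. This collection is independent of $(z_K,B_K)$. If we evaluate both
$D_{z_K}$ and $D_{z_K'}$ at $\omega_s^K$, the two terms for $K$ therefore
cancel. So the derivative is at most
\[
L\sum_{K\sim K',\,K\ne K'}\E B_KB_{K'}+L\sum_{K\sim K'}\E B_K\,\E B_{K'}
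\]
in absolute value.

For types $J$ and $J'$, the second sum is
$O(n^{v_J+v_{J'}-2}p^{e_J+e_{J'}})=O(1)$. In the first sum, the pairs with
$v'$ common vertices and $e'\ge1$ common edges contribute
$O(n^{2-v'+e'/d^*})$. The intersection of $K$ and $K'$ is a proper subgraph of
at least one of them, and both are strictly balanced of density $d^*$. Hence
$e'<d^*(v'-1)$, and the first sum is $o(n)$. Integrating over $s$ completes
the proof.
\end{proof}

\subsection{Splitting and merging vertices}

\begin{proposition}\label{p:sub}
For all $n_1,n_2\ge1$ and $t_1,t_2\ge0$, with $n=n_1+n_2$,
\[
\Psi(n,t_1+t_2)\le\Psi(n_1,t_1)+\Psi(n_2,t_2)+Cn^{3/4}\log n .
\]
\end{proposition}

We interpolate between the two sides as follows. Generate \emph{left} pieces
with types and prices as in $\eta_{n_1}$, and independent \emph{right} pieces
with types and prices as in $\eta_{n_2}$. Let $\theta\in[0,1]^n$ satisfy
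$\sum_x\theta_x=n_1$. Place all ports independently, sending a left port to
vertex $x$ with probability $\theta_x/n_1$ and a right port to $x$ with
probability $(1-\theta_x)/n_2$. Let $\psi(\theta)$ be the expected value of
$\Phi=\Phi_{t_1+t_2}$ for the resulting collection.

Let $\theta^0$ be the indicator of $[n_1]$, and let $\bar\theta$ be the
constant vector with entries $n_1/n$. Then
\begin{equation}\label{e:ends}
\psi(\theta^0)\le\Psi(n_1,t_1)+\Psi(n_2,t_2),\qquad
\psi(\bar\theta)=\Psi(n,t_1+t_2).
\end{equation}
The inequality follows by taking the union of two optimal packings, and the
equality by superposing Poisson processes.

There are $O(n_1)$ left ports on average. Their positions under $\theta$ and
$\theta'$ can be coupled so that each differs with probability
$\|\theta-\theta'\|_1/(2n_1)$. The same holds for the right ports, with $n_2$
in place of $n_1$. Hence
\begin{equation}\label{e:lip}
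|\psi(\theta)-\psi(\theta')|\le C\|\theta-\theta'\|_1 .
\end{equation}

The next lemma says that averaging $\theta$ cannot increase $\psi$ by much.
The random walk in its proof is taken from Salez~\cite[Section~3]{Salez}.

\begin{lemma}\label{l:average}
Let $U$ and $V$ be disjoint sets of $m$ vertices each, and suppose that
$\theta$ is constant on $U$ and constant on $V$. Obtain $\theta'$ by replacing
both values by their average. Then
$\psi(\theta')\le\psi(\theta)+10Lm^{2/3}$.
\end{lemma}

\begin{proof}
Split every vertex of $U\cup V$ into two \emph{halves}, and send each of its
ports to one of them by an independent fair coin. We regard the halves as
distinct vertices. The law of the resulting collection is invariant under
permutations of the $2m$ $U$-halves, and under permutations of the $2m$
$V$-halves.

A \emph{pairing} $P$ is a set of disjoint pairs of halves. Let $\Phi^P$ be the
value of $\Phi$ after merging each pair of $P$ into one vertex. Equivalently,
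we allow only packings that leave at least one half of each pair empty. By the
invariance, $\E\Phi^P$ depends only on the numbers $i,j,l$ of pairs of kinds
$UU$, $VV$, $UV$. Denote it by $g(i,j,l)$. A merged vertex receives each port
with the sum of the probabilities of its two halves, so
\[
\psi(\theta)=g(m,m,0),\qquad\psi(\theta')=g(0,0,2m).
\]

\emph{Adding one pair.} Fix the pieces and $P$. For an unpaired half $x$, let
$c_x$ be the increase in $\Phi^P$ caused by requiring $x$ to be empty. A
packing has at most one piece at $x$, so $0\le c_x\le L$. Merging two unpaired
halves $x$ and $y$ requires one of them to be empty. It therefore increases
$\Phi^P$ by exactly
\[
\min(c_x,c_y)=\int_0^L\mathbf1(c_x>u)\,\mathbf1(c_y>u)\,du .
\]
In particular, $g$ is non-decreasing and $L$-Lipschitz in each argument.

Let $s=\lceil m^{2/3}\rceil$, and suppose that more than $s$ halves of each
kind are unpaired. Let $\rho_U(u)$ be the proportion of unpaired $U$-halves
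with $c_x>u$, and define $\rho_V(u)$ similarly. A uniformly random new $UV$
pair adds $\int\rho_U\rho_V$ on average. A uniformly random new $UU$ pair adds
at least $\int\rho_U^2-L/s$, because two independent uniform choices coincide
with probability at most $1/s$. The same holds for $VV$. Since
$2\rho_U\rho_V\le\rho_U^2+\rho_V^2$, taking expectations gives
\begin{equation}\label{e:step}
g(i,j,l+1)\le\tfrac12\big(g(i+1,j,l)+g(i,j+1,l)\big)+L/s .
\end{equation}

\emph{The random walk.} Let $T=2m-2s\ge0$, and start at $(0,0,T)$. In each
step, decrease the third coordinate by one, and increase either the first or
the second by one according to a fair coin. Stop when the third coordinate is
$0$ or the first two differ by $s$.

If a step is taken from $(i,j,l+1)$, then $i+j+l=T-1$ and $|i-j|<s$. A pairing
with parameters $(i,j,l)$ leaves $2s+1-(i-j)>s$ of the $U$-halves unpaired,
and $2s+1+(i-j)>s$ of the $V$-halves. So every state visited corresponds to a
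pairing, and \eqref{e:step} applies at every step. If $Z$ is the final state,
it follows that
\[
g(0,0,T)\le\E g(Z)+TL/s .
\]
If $Z=(i,j,0)$, then $i,j\le m$ and so $g(Z)\le g(m,m,0)$. The alternative has
probability at most $T/s^2$ by Kolmogorov's maximal inequality, and in that
case $g(Z)\le g(0,0,0)+TL\le g(m,m,0)+TL$. Finally,
$g(0,0,2m)\le g(0,0,T)+2sL$. Altogether,
\[
g(0,0,2m)-g(m,m,0)\le L\Big(2s+\frac{2m}s+\frac{4m^2}{s^2}\Big)
\le10Lm^{2/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sub}]
By \eqref{e:ends} and \eqref{e:lip} we may assume that $n$ is large. Let
$m=\lceil n^{3/4}\rceil$. Divide $[n_1]$ and $[n]\setminus[n_1]$ separately
into blocks of $m$ vertices, leaving fewer than $2m$ vertices over in total.
There are $k$ blocks, where $2\le k\le n^{1/4}$, and $\theta^0$ is constant on
each.

Starting from $\theta^0$, repeatedly apply Lemma~\ref{l:average} to two blocks
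with the largest and the smallest value. The mean $\mu$ of the $k$ block
values never changes. Let $\Sigma$ be the sum of their squared deviations from
$\mu$, so that initially $\Sigma\le k$. Each application decreases $\Sigma$ by
$(\max-\min)^2/2\ge\Sigma/(2k)$. After $\lceil4k\log n\rceil$ applications we
reach a vector $\theta$ with $\Sigma\le kn^{-2}\le1/n$.

Now $\sum_x|\theta_x-\mu|\le\sqrt n+2m$. As $\sum_x\theta_x=n_1$, the same
bound holds for $|n_1-n\mu|$, and hence $\|\theta-\bar\theta\|_1=O(m)$. By
Lemma~\ref{l:average} and \eqref{e:lip},
\[
\psi(\bar\theta)\le\psi(\theta^0)+O(km^{2/3}\log n+m)
=\psi(\theta^0)+O(n^{3/4}\log n).
\]
The proposition follows from \eqref{e:ends}.
\end{proof}

\subsection{Existence of the limit}\label{s:limit}
We use a theorem of de Bruijn and Erd\H{o}s \cite[Theorem~23]{BE}. Suppose
that a non-negative sequence satisfies
$x_{n_1+n_2}\le x_{n_1}+x_{n_2}+\varphi(n_1+n_2)$, where $\varphi$ is
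increasing and $\sum\varphi(n)/n^2<\infty$. Then $x_n/n$ converges. By
Proposition~\ref{p:sub}, the limit
\[
\phi_L(\beta)=\lim_{n\to\infty}\Psi(n,\beta n)/n
\]
therefore exists for all $\beta\ge0$. The case $n_1=n_2$ of the proposition
also shows that $\phi_L$ is midpoint convex.

\begin{proof}[Proof of Theorem~\ref{t:limit} for exponential weights]
Let $\beta=(1-\alpha)/v_H$ and $t=\lceil\beta n\rceil$. By
Lemma~\ref{l:poisson}, $\E\Phi_t(\xi_n)/n\to\phi_L(\beta)$. In this proof the
constants $C$ depend only on $H$, and not on $L$.

\emph{Lower bound.} The optimal partial factor contains $r_Jt$ copies of each
type $J$, all vertex-disjoint. Those of weight at most $Lp$ form a packing in
$\xi_n$, and for each of the others the penalty $L$ is less than its rescaled
weight. Hence $\Phi_t(\xi_n)\le F_t/p$. With \eqref{e:mean}, this gives
\begin{equation}\label{e:lower}
\E\Phi_t(\xi_n)\le Cn,\qquad
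\phi_L(\beta)\le\liminf_n\frac{\E F_t}{np}.
\end{equation}

\emph{Upper bound.} Partition the vertices of $H$ into the vertex sets of the
densest subgraphs and singletons. Each part $P_i$ spans exactly
$d^*(|P_i|-1)$ edges. A union of two or more parts does not span a densest
subgraph, so for $|I|\ge2$,
\[
e(I)+d^*\sum_{i\in I}(|P_i|-1)<d^*\Big(\sum_{i\in I}|P_i|-1\Big).
\]
This says that $e(I)<d^*(|I|-1)$. Since $d^*>1$, Lemma~\ref{l:link} applies to
this partition with some $\gamma\in[1,d^*)$.

Fix $\eps\in(0,1/2)$, and let $X^1,X^2,X^3$ be independent families of
$\Exp(1)$ weights. Then
\[
X_e=\min\Big(\frac{X^1_e}{1-2\eps},\frac{X^2_e}\eps,\frac{X^3_e}\eps\Big)
\]
is again such a family. Construct $\xi_n$ from $X^1$, take a packing
$\mathcal M$ that attains $\Phi_t(\xi_n)$, and let
\[
D=\min\Big\{t,\sum_J(r_Jt-|\mathcal M_J|)_+\Big\}.
\]
Then $\E D\le Cn/L$ by \eqref{e:lower}, and $|\mathcal M_J|\ge r_J(t-D)$ for
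every $J$.

Looking only at $X^1$, choose $t-D$ slots for each part. For the densest
subgraphs use distinct pieces of $\mathcal M$, and for the singletons use
further vertices. Set aside another $v_HD$ vertices, which is possible because
$v_Ht\le n$. Assemble the slots into $t-D$ copies of $H$ so that the links have
least $X^2$-weight. Cover the vertices set aside by an $H$-factor of least
$X^3$-weight. This produces $t$ disjoint copies of $H$. By
Lemma~\ref{l:link}, \eqref{e:mean} and Jensen's inequality,
\[
\E F_t\le\frac{p\,\E\Phi_t(\xi_n)}{1-2\eps}
+\frac C\eps\,n^{1-1/\gamma}+\frac C\eps\Big(\frac nL\Big)^{1-1/d^*}.
\]
Since $\gamma<d^*$, the middle term is $o(np)$. Together with \eqref{e:lower}
we obtain
\[
\phi_L(\beta)\le\liminf_n\frac{\E F_t}{np}\le\limsup_n\frac{\E F_t}{np}
\le\frac{\phi_L(\beta)}{1-2\eps}+\frac C\eps\,L^{-(1-1/d^*)} .
\]
Let $L\to\infty$ and then $\eps\to0$. It follows that $\E F_t/(np)$ converges
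to $f_H(\alpha):=\lim_{L\to\infty}\phi_L(\beta)$. Theorem~\ref{t:fluct}
upgrades this to convergence of $F_t/(np)$ in $L^2$.

\emph{Properties of $f_H$.} The function is non-increasing and midpoint
convex, and $f_H(1)=0$. It is positive on $[0,1)$ by Theorem~\ref{t:fluct}.
For $t<t'\le n/v_H$, split the weights into two families as above. Choose $t$
copies of $H$ using the first, and $t'-t$ copies on the remaining vertices
using the second. This gives
\[
\E F_{t'}\le\frac{\E F_t}{1-\eps}+\frac C\eps\,(t'-t)^{1-1/d^*}.
\]
Hence $|f_H(\alpha)-f_H(\alpha')|\le C\eps+C\eps^{-1}|\alpha-\alpha'|^{1-1/d^*}$
for all $\eps\in(0,1/2)$. So $f_H$ is continuous on $[0,1]$, and therefore
convex. A convex function that is positive on $[0,1)$ and vanishes at $1$ is
strictly decreasing.
\end{proof}

\section{Other edge weight distributions}\label{s:other}
Theorems~\ref{t:fluct} and~\ref{t:first} were proved for both distributions.
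For Theorem~\ref{t:limit} with uniform weights, let $\alpha<1$. By
Lemma~\ref{l:edge}(ii), Proposition~\ref{p:conc} and \eqref{e:mean}, the
values of $\E F_t$ for uniform and exponential weights differ by
$O((np)^2/t)=O(np^2)=o(np)$. So the rescaled means have the same limit, and
Theorem~\ref{t:fluct} again gives convergence in $L^2$. This completes the
proofs of Theorems~\ref{t:limit} and~\ref{t:intro}.

More generally, consider positive i.i.d.\ weights whose distribution function
is $x+o(x)$ as $x\to0$. By \cite[Theorem~5.1]{FLD}, for $\alpha<1$ they can be
coupled to exponential weights so that the ratio of the two minima tends to
$1$ in probability. For such weights Theorem~\ref{t:limit} thus holds with
convergence in probability.

\section{Examples of graphs that are not separated}\label{s:examples}
Theorem~\ref{t:fluct} applies to every graph with an edge, but
Theorem~\ref{t:limit} does not settle \cite[Conjecture~3.2]{FLD} in full. Two
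examples show where the hypothesis is used.

Let $H$ be the bowtie, made of two triangles with a common vertex. Both
triangles and $H$ itself have density $3/2$. Cheap copies of $H$ now share
triangles, so they cannot be replaced by independent pieces. If we use the
triangles as pieces instead, then merging two halves can create a new bowtie
and lower the cost. The formula $\min(c_x,c_y)$ in Lemma~\ref{l:average} then
fails.

If $H$ is a path with two edges, the same difficulty occurs. In addition
$d^*=1$, so the bound \eqref{e:mean} no longer shows that covering a small
leftover set is cheap. For both graphs the order of the fluctuations is given
by Theorem~\ref{t:fluct}, but we have not proved that the limit exists.

\end{document}
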